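\documentclass[11pt,reqno,oneside]{amsart}
\usepackage{amssymb}

\title[Rigidity or separation of variables]{Quantization of commuting symbols: rigidity or separation of variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{lem}{Lemma}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}

\begin{abstract}
In \cite{Rad}, F. Radoux computed the natural and projectively equivariant
quantization in all orders. One would like such a map to turn first integrals
into commuting operators. We determine what commutation imposes, whatever the
quantization. To a family of symbols we attach an algebraic set of covectors,
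its axes. An elliptic operator and its symmetries are forced by their symbols at
one point to be real analytic exactly when there is no real axis. If there is no
complex axis, they are determined by a finite jet. It follows that, on a dense
open set, a quantum integrable system with smooth coefficients is analytic
unless a variable separates in its Hamilton--Jacobi equation, and that a
maximally superintegrable Schr\"odinger operator is analytic. The results hold in
every dimension and for integrals of every order. They extend to partial
differential operators the finiteness theorem for commuting ordinary differential
operators of coprime orders.
\end{abstract}
\maketitle

\section{Introduction}

A quantization assigns to each function on $T^*M$ that is a homogeneous
polynomial in the momenta a differential operator having it as principal symbol.
P. Lecomte and V. Ovsienko \cite{LO} singled out one such map on $\R^m$ by
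projective equivariance. It was extended to manifolds with a projective structure
in \cite{Bor,MR}, and F. Radoux \cite{Rad} made it explicit in all orders.

An important test for a quantization is whether it sends the first integrals of a
Hamiltonian to symmetries of the quantized Hamiltonian. C. Duval and G. Valent
\cite{DV1,DV2} carried out this test for quadratic integrals and pointed to the
case of higher degree. Second order symmetries of the conformal Laplacian are
described in \cite{MRS}, and spaces of constant curvature are treated in all
orders in \cite{MSS}. Cohomological obstructions are given in \cite{GS}. Problem
7.11 of \cite{BMMT} asks for necessary or sufficient conditions on a metric for
its polynomial integrals to be quantizable. Behind these questions lies the
problem of describing commuting partial differential operators.

In one variable this problem has a classical answer \cite{BC,Nov,Kri}. Two
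commuting operators of coprime orders, suitably normalized, have analytic
coefficients and depend on finitely many parameters. If the orders have a common
divisor, arbitrary functions appear. In several variables, the works known to us
assume analytic, algebraic or formal coefficients, and most of them assume
constant principal symbols \cite{CV,BEG,Osh,KOZ}.

Our purpose is to find the condition that replaces coprimality, with no
assumption of this kind. Let $L$ be an elliptic operator with smooth coefficients
and real principal symbol. Let $D_2,\dots,D_r$ commute with $D_1=L$, and let
$K_1,\dots,K_r$ be the principal symbols at a point. We call a nonzero covector
$\xi$ an \emph{axis} if the polynomials $K_i(p+\xi)-K_i(p)$ have a common factor.
When $L$ is a Laplacian, a real axis is the normal of a reflection that preserves
all the $K_i$. We prove the following.
\begin{enumerate}
\item If there is no real axis, the operators are real analytic in a suitable
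chart and gauge. The condition is also necessary: every real axis gives rise to
non-analytic examples (Theorem \ref{analytic}).
\item If there is no complex axis, the operators are determined by a jet whose
order depends only on the dimension and on their orders. For symbols without
common complex zero, this condition too is necessary (Theorem \ref{finite}). When
$L$ is of Laplace type, the germs without axis are classified by an algebraic
variety (Theorem \ref{variety}).
\item For a completely integrable system, a field of axes is a separable
variable. Hence, on a dense open set, either a variable separates or the system
is analytic. For Laplace type systems whose symbols have no common complex zero,
the second case involves only finitely many parameters (Theorem \ref{main}).
\item A maximally superintegrable operator of Laplace type is analytic on a dense
open set. If its symbols are real and have no common complex zero, it depends
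there on finitely many parameters (Theorem \ref{super}).
\end{enumerate}
The lower order terms are arbitrary throughout. The results therefore apply to
the quantization of \cite{Rad} and to any correction of it. They are local, and
they do not decide which separable families of symbols can be quantized.

The closest earlier result known to us is due to K. Taniguchi \cite{Tan}. For a
flat Schr\"odinger operator with an inverse square singularity of generic strength
along a hyperplane, he shows that a constant principal symbol of a commuting
operator is invariant under the reflection in that hyperplane. Concerning (4),
V. Matveev \cite{Mat} conjectured that classically superintegrable metrics on
surfaces are analytic, and an algebraic classification space for second order
superintegrable systems is built in \cite{KSV}. From \cite{DK} we take the idea of
proving analyticity in coordinates that solve an elliptic equation. The passage
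from the absence of complex characteristics to finite type goes back to the formal
theory of overdetermined systems \cite{Spe}.

The new point is a grading of the commutation equations under which all the orders
of the composition formula contribute to the principal part. They add up to the
finite differences $K_i(p+\xi)-K_i(p)$. The Poisson bracket sees only the
derivatives $\xi\cdot\partial_pK_i$, and classical systems are much more flexible.
For instance, the metrics of K. Kiyohara \cite{Kiy} have an integral of any given
degree $k\geq3$, have none of degree one or two, and depend on arbitrary functions.

Section 2 fixes the setting and recalls a regularity theorem. Section 3 is devoted
to axes. Analyticity is proved in Section 4 and finite determinacy in Section 5.
Section 6 contains the results on integrable and superintegrable systems.

\section{Fundamental tools}

\subsection{Operators, symbols and quantizations}
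Let $M$ be a smooth manifold of dimension $m$. Differential operators are scalar
and have smooth complex coefficients. In a chart we identify
$D=\sum u_\alpha\partial^\alpha$ with the polynomial
$D(x,p)=\sum u_\alpha(x)p^\alpha$. Then
\begin{equation}\label{comm}
[D,D']=\sum_{|\gamma|\geq1}\frac1{\gamma!}
\bigl(\partial_p^\gamma D\;\partial_x^\gamma D'-\partial_p^\gamma D'\;\partial_x^\gamma D\bigr).
\end{equation}
In particular, the principal symbols of commuting operators Poisson commute.

Operators on $\lambda$-densities, as in \cite{Rad}, become operators on functions
once a nonvanishing density is chosen. Another choice conjugates them by a
function. The only property of a quantization $Q$ that matters here is that $Q(K)$
has principal symbol $K$.

\subsection{Problem setting}
Fix integers $k_1\geq2$ and $k_2,\dots,k_r\geq1$.

\begin{defi}
A \emph{system} is a family of operators $D_1,\dots,D_r$, of orders
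$k_1,\dots,k_r$ and with principal symbols $K_1,\dots,K_r$, such that $K_1$ is real
and elliptic and $[D_1,D_i]=0$ for all $i$. We write $L=D_1$. The system is of
\emph{Laplace type} if $K_1=g^{ab}p_ap_b$ for a Riemannian metric $g$.
\end{defi}

The operators $D_2,\dots,D_r$ need not commute with one another. An
\emph{equivalence} of germs is a change of coordinates preserving the base point,
followed by a conjugation $D_i\mapsto e^{-\varphi}D_ie^{\varphi}$ with $\varphi$
complex valued. A system is \emph{analytic} at a point if its germ is equivalent to
a germ with real analytic coefficients. If $K=(K_1,\dots,K_r)$ is a family of
homogeneous polynomials on $\C^m$, a \emph{germ with symbols $K$} is a germ of system
at $0\in\R^m$ whose principal symbols at the point $0$ are the $K_i$.

If $K_1$ is real and elliptic, then
\begin{equation}\label{nondeg}
\xi\cdot\partial_pK_1\not\equiv0\qquad\text{for all }\xi\in\C^m\setminus\{0\}.
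\end{equation}
For real $\xi$, evaluate at $p=\xi$. The general case follows by taking real and
imaginary parts.

\begin{lem}\label{equiv}
Consider two germs of systems in which the coefficients of $L$ of orders $k_1$ and
$k_1-1$ are analytic. Every smooth equivalence between them is analytic, and every
formal equivalence between their Taylor series converges. If in both germs the
coefficients of order $k_1$ are constant and those of order $k_1-1$ vanish, then
the change of coordinates is linear and $\varphi$ is constant.
\end{lem}

\begin{proof}
The formula
\begin{equation}\label{metric}
\gamma_{ab}(x)=\int p_ap_b\,e^{-K_1(x,p)^2}dp\Big/\int e^{-K_1(x,p)^2}dp
\end{equation}
defines a Riemannian metric that does not depend on the chart and is analytic
whenever $K_1$ is. The change of coordinates of an equivalence, smooth or formal,
is an isometry for these metrics. It is therefore linear in geodesic normal
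coordinates. Next, conjugation by $e^\varphi$ adds $d\varphi\cdot\partial_pK_1$ to
the terms of order $k_1-1$ of $L$. By \eqref{nondeg}, $d\varphi$ is obtained from
these terms by solving an injective linear system with analytic coefficients. All
the assertions follow.
\end{proof}

\subsection{A regularity theorem}
Consider finitely many real unknown functions $u_a$, with integer weights
$w_a\geq0$, and give $\partial^\gamma u_a$ the weight $w_a+|\gamma|$. Let $E_b$ be
finitely many real polynomials in the $\partial^\gamma u_a$, where $E_b$ involves
only variables of weight at most $e_b$. The symbol of the equations $E_b=0$ along
a solution is the matrix
\[
\sigma_{ba}(x,\xi)=\sum_{|\gamma|=e_b-w_a}
\frac{\partial E_b}{\partial(\partial^\gamma u_a)}\,\xi^\gamma .
\]

\begin{thm}[Morrey]\label{morrey}
If $u$ is a smooth solution and $\sigma(x_0,\xi)$ is injective for every real
$\xi\neq0$, then $u$ is analytic near $x_0$.
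\end{thm}

When $\sigma$ is a square matrix, the hypothesis is ellipticity in the sense of
Douglis and Nirenberg, and this is the theorem of \cite{Mor}. In general, choose
$e$ larger than all the $e_b$ and $w_a$. Then $u$ solves the square system
\[
\sum_b\sigma_{ba}(x_0,\partial)\,\Delta^{e-e_b}E_b=0,
\]
whose equation of index $a$ involves weights at most $2e-w_a$. Its symbol at $x_0$
is the positive definite matrix
$\sum_b\sigma_{ba}|\xi|^{2(e-e_b)}\sigma_{ba'}$.

\section{The axes of a family of symbols}

In this section $K=(K_1,\dots,K_r)$ is a family of homogeneous polynomials on
$\C^m$, of degrees $k_1,\dots,k_r$.

\begin{defi}
A vector $\xi\in\C^m\setminus\{0\}$ is an \emph{axis} of $K$ if the polynomials
\[
G_i(p)=K_i(p+\xi)-K_i(p),\qquad i=1,\dots,r,
\]
have a common nonconstant factor.
\end{defi}

By homogeneity, the nonzero multiples of an axis are axes. We denote by $p'$ a basis
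of the space of linear forms that vanish at $\xi$.

\begin{lem}\label{luroth}
Suppose that $K_j(\xi)\neq0$ for some $j$. Then $\xi$ is an axis if and only if there
is a homogeneous polynomial $q$ of degree $s\geq2$, with $q(\xi)=1$, such that
\begin{equation}\label{fold}
K_i=\Phi_i(q,p')\qquad(i=1,\dots,r)
\end{equation}
for some polynomials $\Phi_i$. If $K$ and $\xi$ are real, $q$ can be taken real.
\end{lem}

\begin{proof}
If \eqref{fold} holds, then $q(p+\xi)-q(p)$ divides every $G_i$.

Conversely, let $Y$ be an irreducible hypersurface on which all the $G_i$ vanish.
It does not contain $0$, since $G_j(0)=K_j(\xi)$. So $Y$ is not a cone, and $\C^*Y$
is Zariski dense. For $p\in tY$ with $t\neq0$ we have $K(p+t\xi)=K(p)$. Choose
coordinates $(p_1,p')$ in which $\xi=(1,0)$. We have just shown that $p_1$ is not a
rational function of $K$ and $p'$.

We apply L\"uroth's theorem over the field $F=\C(p')$, in its polynomial form
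\cite[\S1.2]{Sch}: a field between $F$ and $F(p_1)$ that contains a nonconstant
polynomial is generated by a polynomial $q$, and the polynomials it contains lie in
$F[q]$. Thus $F(K_1,\dots,K_r)=F(q)$, where $q\in F[p_1]$ has degree $s\geq2$. We take
$q$ monic and without constant term. This makes it unique, and so real in the real
case.

Now $K_j/K_j(\xi)$ is monic in $p_1$, hence equal to $q^e$ plus terms of degree at
most $(e-1)s$ in $p_1$. Compare successively the coefficients of
$p_1^{es-1},\dots,p_1^{es-s+1}$. This shows that the coefficient of $p_1^{s-l}$ in
$q$ is a homogeneous polynomial of degree $l$ in $p'$. Repeated division by the monic
polynomial $q$ then gives $K_i\in\C[p'][q]$.
\end{proof}

For $m=1$, the lemma says that there is no axis exactly when the $k_i$ are coprime.
For any $m$, there is no axis if the $K_i$ have no common zero and generate the field
$\C(p)$, which is the situation of the supercomplete rings of \cite{CV}. Here and
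below, a \emph{common zero} means a common zero in $\C^m\setminus\{0\}$.

\begin{lem}\label{mirror}
Let $K_1=\langle p,p\rangle=p_1^2+\dots+p_m^2$.
\begin{enumerate}
\item A vector $\xi$ with $\langle\xi,\xi\rangle\neq0$ is an axis if and only if every
$K_i$ is invariant under the orthogonal reflection $s_\xi$ in $\xi^\perp$.
\item If $K$ is real, has no common zero and has no real axis, then it has no axis.
\end{enumerate}
\end{lem}

\begin{proof}
Here $G_1=2\langle\xi,p\rangle+\langle\xi,\xi\rangle$. So $\xi$ is an axis if and only
if all the $G_i$ vanish on the hyperplane $G_1=0$. If $\langle\xi,\xi\rangle\neq0$,
this hyperplane misses the origin, and $p+\xi=s_\xi p$ on it. By homogeneity we get (1).

For (2), let $\xi$ be an axis. If $\langle\xi,\xi\rangle=0$, the hyperplane contains
the origin and $\xi$ is a common zero, which is excluded. We may thus assume that
$\langle\xi,\xi\rangle=1$ and $\xi=a+ib$ with $a\perp b$ and $b\neq0$. Then $K$ is
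invariant under $s_\xi$ and $s_{\bar\xi}$. Let $\Pi$ be the complex plane spanned by
$a$ and $b$. The product $s_\xi s_{\bar\xi}$ is the identity on $\Pi^\perp$. On $\Pi$
it has determinant $1$ and trace $4(1+2|b|^2)^2-2>2$, so it generates a Zariski dense
subgroup of $SO(\Pi)\simeq\C^*$. Hence $K$ is invariant under $O(\Pi)$, and $a$ is a
real axis. This is a contradiction.
\end{proof}

The next lemma explains the definition of an axis. Let $\cG$ be the space of
polynomials in $p$ of degree at most $1$. Let $\cU$ be the space of families
$(f_1,\dots,f_r)$ with $\deg f_i\leq k_i$, and $\cE$ the space of families
$(e_2,\dots,e_r)$ with $\deg e_i<k_1+k_i$. Define
\begin{equation}\label{complex}
\cG\xrightarrow{\ a(\xi)\ }\cU\xrightarrow{\ b(\xi)\ }\cE,\qquad
a(\xi)y=(G_iy)_i,\quad b(\xi)f=(G_1f_i-G_if_1)_i .
\end{equation}

\begin{lem}\label{exact}
Assume \eqref{nondeg} and let $\xi\neq0$. Then $a(\xi)$ is injective and
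$b(\xi)a(\xi)=0$. Moreover, $\ker b(\xi)=\operatorname{im}a(\xi)$ if and only if $\xi$
is not an axis.
\end{lem}

\begin{proof}
By \eqref{nondeg}, $G_1$ has degree exactly $k_1-1$. The first two assertions are then
clear. Suppose that $\xi$ is not an axis and that $b(\xi)f=0$. Then $G_1$ divides all
the products $G_if_1$, hence also their greatest common divisor $f_1$. So $f_1=G_1y$
with $\deg y\leq1$, and then $f_i=G_iy$. Conversely, if $G$ is a common nonconstant
factor, then $(G_i/G)_i$ lies in $\ker b(\xi)$ but not in $\operatorname{im}a(\xi)$.
\end{proof}

Thus ``$\xi$ is not an axis'' amounts to a lower bound on the rank of $b(\xi)$. Since
projective space is complete, the set $\Omega$ of the families $K$ that satisfy
\eqref{nondeg} and have no axis is Zariski open. Likewise, for a system on $M$, the
set of points where the symbols have an axis is closed, and so is the set of points
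where they have a real axis.

Finally, an axis produces an arbitrary function. Suppose that $K_1$ is real and
elliptic and that \eqref{fold} holds. Let $u$ be a function of one variable, which is
smooth if $\xi$ is real and holomorphic otherwise. The operators $p'(\partial)$
commute with $u(\xi\cdot x)$. Hence the operators
\begin{equation}\label{example}
D_i^u=\Phi_i\bigl(q(\partial)+u(\xi\cdot x),\,p'(\partial)\bigr)
\end{equation}
commute with one another, and their principal symbols are the $K_i$. We have
\begin{equation}\label{expansion}
D_1^u=K_1(p)+u(\xi\cdot x)\,\frac{\partial\Phi_1}{\partial q}(q(p),p')
+\text{terms of order}<k_1-s,
\end{equation}
where $\partial\Phi_1/\partial q\neq0$ by \eqref{nondeg}. As $s\geq2$, there is no
term of order $k_1-1$.

\section{Analyticity}

\begin{thm}\label{analytic}
Let $K$ be a family of homogeneous polynomials with $K_1$ real and elliptic. All the
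germs with symbols $K$ are analytic if and only if $K$ has no real axis.
\end{thm}

\begin{proof}
Let $\xi$ be a real axis. Then $K_1(\xi)\neq0$, so Lemma \ref{luroth} applies. Take in
\eqref{example} a smooth function $u$ that is not analytic at $0$. By Lemma
\ref{equiv}, an equivalence between $D^u$ and a germ with analytic coefficients would be
analytic. By \eqref{expansion}, $u$ would then be analytic. So $D^u$ is not analytic.

Suppose now that there is no real axis, and consider a germ with symbols $K$.

\emph{Step 1: choice of the gauge and of the chart.} An elliptic operator $P$ of order
$k\geq2$ has smooth local solutions that do not vanish at $0$, and it has $m$ local
solutions whose real parts have independent differentials at $0$. Indeed, after the
dilation $x\mapsto\varepsilon x$, the operator $\varepsilon^kP$ is a small perturbation,
on the unit ball, of a homogeneous elliptic operator with constant coefficients. The
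latter kills the affine functions and has a bounded right inverse in H\"older spaces.
So every affine function is $C^1$-close to a solution.

Conjugating by a nonvanishing solution of $L$, we achieve $L1=0$. The operator
$v\mapsto\operatorname{Re}(Lv)$ on real functions is elliptic and kills the constants.
We take $m$ of its solutions as coordinates. In this chart,
\begin{equation}\label{gauge}
\begin{minipage}{0.8\textwidth}
the coefficient of order $0$ of $L$ vanishes, those of order $1$ are purely
imaginary, and those of order $k_1$ are real.
\end{minipage}
\end{equation}
The family $K$ has only undergone a real linear change of variables.

\emph{Step 2: the symbol of the commutation equations.} Write
$D_i=\sum u_{i\alpha}\partial^\alpha$, and give $u_{i\alpha}$ the weight
$k_i-|\alpha|$. Our unknowns are those real and imaginary parts of the $u_{i\alpha}$
that are not set to zero by \eqref{gauge}. Our equations are the real and imaginary
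parts of the coefficients of the $[L,D_i]$.

By \eqref{comm}, the coefficient of $p^\beta$ in $[L,D_i]$ is a linear combination of
products $u\,\partial^\gamma\tilde u$ of two coefficients, with $|\gamma|\geq1$. All
these products have the same total weight $e=k_1+k_i-|\beta|$. The factor
$\partial^\gamma\tilde u$ has positive weight. So a variable of weight $e$ can occur
only as this factor, and then $u$ has weight $0$, that is, $u$ is a coefficient of a
principal symbol. The symbol of the equations at the origin therefore sends $f\in\cU$
to the family
\[
\sum_{|\gamma|\geq1}\frac{\xi^\gamma}{\gamma!}
\bigl(\partial_p^\gamma K_1\;f_i-\partial_p^\gamma K_i\;f_1\bigr)=G_1f_i-G_if_1 .
\]
In other words, it is the restriction of $b(\xi)$ to the real subspace of those $f$ for
which $f_1$ satisfies \eqref{gauge}.

\emph{Step 3: ellipticity.} Let $\xi\neq0$ be real, and let $f$ be in the kernel of
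this restriction. By Lemma \ref{exact}, $f_i=G_iy$ with $\deg y\leq1$. The constant
term of $f_1$ is $K_1(\xi)y(0)$, so $y(0)=0$. The linear part of $f_1$ is then
$K_1(\xi)y$, so $y$ is purely imaginary. The part of degree $k_1$ is
$(\xi\cdot\partial_pK_1)y$, so $y$ is real. Thus $f=0$, and Theorem \ref{morrey} shows
that all the $u_{i\alpha}$ are analytic.
\end{proof}

\section{Finite determinacy}

We expand a germ with symbols $K$ as a formal sum $D_i=\sum_{n\geq0}D_i^{(n)}$. The
component $D_i^{(n)}$, of \emph{weight} $n$, collects the monomials
$x^\gamma\partial^\alpha$ with $k_i-|\alpha|+|\gamma|=n$. In particular
$D_i^{(0)}=K_i(\partial)$. Let $\cU_n$ be the finite-dimensional space in which
$D^{(n)}$ lies. Let $\cG_n$ be the space of operators $Y=Y^a\partial_a+\varphi$, where
$Y^a$ and $\varphi$ are homogeneous polynomials of degrees $n+1$ and $n$. Define
$\cE_n$ in the same way as $\cU_n$, with $k_1+k_i$ in place of $k_i$, for $i\geq2$ and
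$|\alpha|<k_1+k_i$. We have a complex
\[
\cG_n\xrightarrow{\ a_n\ }\cU_n\xrightarrow{\ b_n\ }\cE_n,
\]
where $a_nY=([K_i(\partial),Y])_i$ and
$b_nf=([K_1(\partial),f_i]-[K_i(\partial),f_1])_i$. For $n\geq1$, the commutation
equations in weight $n$ read
\begin{equation}\label{recursion}
(b_nD^{(n)})_i=-\sum_{0<j<n}[L^{(j)},D_i^{(n-j)}].
\end{equation}

\begin{prop}\label{large}
There is an integer $N\geq1$, depending only on $m$ and $k_1,\dots,k_r$, such that
$\ker b_n=\operatorname{im}a_n$ for all $n>N$ and all $K\in\Omega$.
\end{prop}

\begin{proof}
By \eqref{comm}, $[K_i(\partial),f]=(K_i(p+\partial_x)-K_i(p))f(x,p)$. So $a_n$ and
$b_n$ are the homogeneous components of the constant coefficient operators
$a(\partial_x)$ and $b(\partial_x)$, acting on polynomials in $x$ with values in $\cG$
and $\cU$. The graded dual of $\C[x]$ is $\C[\xi]$, and the transpose of $\partial_x$ is
the multiplication by $\xi$.

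Let $R$ be the coordinate ring of an affine open subset of $\Omega$. Transposing
\eqref{complex}, we obtain a complex of graded free $R[\xi]$-modules
\begin{equation}\label{dual}
\cE^*\otimes R[\xi]\longrightarrow\cU^*\otimes R[\xi]\longrightarrow
\cG^*\otimes R[\xi]\longrightarrow0 .
\end{equation}
We grade it so that its part of degree $n$, specialized at $K$, is dual to the complex
of weight $n$. By Lemma \ref{exact}, the fibre of \eqref{dual} at each closed point
$(K,\xi)$ with $\xi\neq0$ is exact. By Nakayama's lemma, the second map is surjective
near such a point. Its kernel is then locally free and commutes with passage to the
fibre. By the same lemma, the first map is onto this kernel near the point.

The two homology modules of \eqref{dual} are therefore supported in $\{\xi=0\}$. Being
finitely generated and graded, they vanish in all degrees $n$ larger than some $N$. For
such $n$, the part of degree $n$ of \eqref{dual} is a right exact sequence of
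$R$-modules, so it stays exact after specialization at any $K$. We dualize, and we
cover $\Omega$ by finitely many affine open sets.
\end{proof}

\begin{thm}\label{finite}
Let $K$ be a family of homogeneous polynomials with $K_1$ real and elliptic.
\begin{enumerate}
\item If $K$ has no axis, then two germs with symbols $K$ whose coefficients have the
same $N$-jets at $0$ are equivalent.
\item If $K$ has an axis and no common zero, then for every $n$ there are two
inequivalent germs with symbols $K$ whose coefficients are analytic and have the same
$n$-jets at $0$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) The two germs $D$ and $\tilde D$ agree in all weights $\leq N$. Suppose that they
agree in all weights $<n$, where $n>N$. By \eqref{recursion} and Proposition
\ref{large}, $\tilde D^{(n)}-D^{(n)}=a_nY$ for some
$Y=Y^a\partial_a+\varphi\in\cG_n$. The principal symbols of $L$ and $\tilde L$ are real,
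so the vector field $\operatorname{Im}Y^a\partial_a$ preserves the constant symbol
$K_1$. It is then a Killing field of the constant metric \eqref{metric}. Being
homogeneous of degree $n+1\geq2$, it is zero.

Consider the equivalence defined by $v\mapsto e^\varphi v(x^a+Y^a(x))$. It adds $a_nY$
to $D^{(n)}$ and leaves the lower weights unchanged. By induction on $n$, the germs are
formally equivalent. By Theorem \ref{analytic}, each of them is equivalent to a germ
with analytic coefficients. By Lemma \ref{equiv}, the resulting formal equivalence
between these two germs converges.

(2) Lemma \ref{luroth} applies. Take $u=0$ and $u(t)=t^l$, with $l$ large, in
\eqref{example}. The first germ has constant coefficients and, by \eqref{expansion},
the second does not. By Lemma \ref{equiv}, they are not equivalent.
\end{proof}

\begin{defi}
A system is \emph{rigid} at $x$ if its symbols at $x$ have no axis.
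\end{defi}

A rigid germ is thus analytic and determined by its $N$-jet. For systems of Laplace
type we can also describe the jets that occur. Such an operator is written uniquely as
$L=g^{ab}\nabla_a\nabla_b+V$, where $\nabla$ is the Levi-Civita connection coupled to a
complex one-form $A$. We call a germ \emph{normalized} if
\begin{equation}\label{normal}
\sum_bg^{ab}x^b=x^a,\qquad\sum_aA_ax^a=0 .
\end{equation}
This means that the coordinates are geodesic and that the gauge is radial. Every germ is
equivalent to a normalized one, which is unique up to the action of $O(m)$. If the germ
is analytic, its normalized form has analytic coefficients.

\begin{thm}\label{variety}
Fix $m$ and the orders. The normalized rigid germs of Laplace type are the points of a
real quasi-affine algebraic variety, on which all their Taylor coefficients are regular
functions. Their equivalence classes are the orbits of $O(m)$ on this variety.
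\end{thm}

\begin{proof}
Let $Z$ be the set of formal solutions of \eqref{recursion} and \eqref{normal} with
$K\in\Omega$. For the moment we allow $g$ to be complex.

\emph{Step 1: $Z$ is a variety.} For $n>N$, the equations of weight $n$ are affine in
$D^{(n)}$, and their linear part depends only on $K$. We claim that this linear part is
injective. By Proposition \ref{large}, an element of its kernel has the form $a_nY$. The
first condition in \eqref{normal} gives
$\sum_b(\partial_aY^b+\partial_bY^a)x^b=0$. Contracting with $x^a$, we get
$\sum_ax^aY^a=0$, and the equation then reduces to $nY^a=0$. The second condition now
gives $n\varphi=0$. This proves the claim.

By Cramer's rule, $D^{(n)}$ is thus, locally on $\Omega$, a regular function of the
components of lower weight, and the remaining equations are closed conditions.
Truncation at weight $N$ therefore identifies $Z$ with a closed subvariety of the
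product of $\Omega$ and an affine space. All the Taylor coefficients are regular
functions on it.

\emph{Step 2: every point of $Z$ converges.} Write
$D_i=\sum_l\langle S_{il},\nabla_s^l\rangle$, where $\nabla_s$ is the symmetrized
covariant derivative and the $S_{il}$ are symmetric tensors. Let $T$ be the collection
formed by the $S_{il}$ and the curvatures of $g$ and $A$. As is classical
\cite[Appendix II]{ABP}, the Taylor coefficients of a normalized system are universal
polynomials in the components of $T,\nabla T,\dots$ at the origin, and conversely. Fix
a point of $Z$. For $\nu$ large, Step 1 gives a relation
\begin{equation}\label{ode}
\nabla^{\nu+1}T=\Psi(T,\nabla T,\dots,\nabla^\nu T)
\end{equation}
at the origin. Here $\Psi$ is rational, and its denominator is a polynomial in $K$ that
does not vanish at our point.

The relation comes from Cramer's rule. It therefore holds for formal solutions with
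coefficients in any commutative $\C$-algebra in which this denominator is invertible.
Apply this over $\C[[x]]$ to our solution, recentred at the formal point $x$ and
normalized with the orthonormal frame obtained by radial parallel transport. We see that
\eqref{ode} holds identically in $x$.

Let $z(x)$ be the components of $T,\dots,\nabla^\nu T$ in this frame. Then
\[
\sum_ax^a\partial_az=\sum_ax^a\Psi_a(z),
\]
with $\Psi_a$ holomorphic near $z(0)$. This equation has only one formal solution with
the given value at $0$. It is the time one value of the solution of
$\dot z=\sum_ax^a\Psi_a(z)$, and so it converges. By Cartan's structure equations, the
coframe and the connection forms are obtained from the curvatures by solving linear
ordinary differential equations along the rays. They converge as well, and so do the
$D_i$.

\emph{Step 3.} The points of $Z$ at which $g$ is real form a real algebraic subset. By
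Step 2, each of them is the Taylor series of a normalized rigid germ. By Theorem
\ref{analytic}, every normalized rigid germ is the sum of its Taylor series.
\end{proof}

\section{The main result}

It remains to understand the open sets on which every point carries an axis.

\begin{defi}
Let $K_1,\dots,K_m$ be real symbols in involution. We say that \emph{a variable
separates} near a point if there are coordinates $(x^1,y)$ near this point in which
the Hamilton--Jacobi equations $K_i(x,dS)=c_i$ have a smooth family of solutions
\[
S=S_1(x^1,c)+S_2(y,c),
\]
where $c$ runs over an open subset of $\R^m$. For analytic symbols, we say that \emph{a
complex variable separates} if the same holds in holomorphic coordinates on the
complexification, with $c$ in an open subset of $\C^m$.
\end{defi}

\begin{lem}\label{select}
Let $K_1$ be real and elliptic, and suppose that the symbols $K_1,\dots,K_r$ have a real
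axis at every point of an open set $U$. Near each point of a dense open subset of $U$,
one can choose smoothly a real axis $\xi$ and a polynomial $q$ of constant degree as in
Lemma \ref{luroth}. If the symbols are analytic and have no common zero, the same holds
for complex axes, with a real analytic choice.
\end{lem}

\begin{proof}
We work in a chart. The triples $(K,\xi,q)$ in question form a semialgebraic set. By
semialgebraic choice and stratification \cite{BCR}, its projection to the space of
families $K$ is a finite union of locally closed analytic submanifolds, over each of
which there is an analytic section with $\deg q$ constant. The inverse images of these
submanifolds under $x\mapsto K(x,\cdot)$ are finitely many locally closed sets that cover
$U$. The union of their interiors is therefore dense.
\end{proof}

\begin{prop}\label{separation}
Let $K_1,\dots,K_m$ be real symbols in involution on $U$, with $K_1$ elliptic. Suppose
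that they are algebraically independent on a dense set of fibres, and that they have a
real axis at every point. Then a variable separates near each point of a dense open
subset of $U$. If $K_1$ is a metric, $dx^1$ is orthogonal to the differentials of the
other coordinates.
\end{prop}

\begin{proof}
We may assume that $\xi$ and $q$ are real and smooth, and that the Jacobian
$J=\det(\partial K/\partial p)$ does not vanish identically on any fibre. Fix a point
$x_0$. The map $p\mapsto(q,p')$ is finite. So for a generic real $p_0$ the equation
$q(p_0+t\xi)=q(p_0)$ has $s$ distinct complex roots $t_1=0,t_2,\dots,t_s$, and $J\neq0$
at all the points $p_0+t_j\xi$.

For $(x,c)$ near $(x_0,K(x_0,p_0))$, let $\theta(x,c)$ be the solution of
$K(x,\theta)=c$ that is close to $p_0$. The roots $t_j$ extend to smooth functions of
$(x,c)$. By \eqref{fold}, the complex one-forms $\theta_j=\theta+t_j\xi$ all satisfy
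$K(x,\theta_j)=c$. Differentiating this identity in $x$, we find that along $\theta_j$
\[
0=\{K_i,K_l\}=\pm\, d\theta_j(\partial_pK_i,\partial_pK_l).
\]
Since $J\neq0$, each $\theta_j$ is closed.

In particular, $t_2\xi=\theta_2-\theta_1$ is closed and does not vanish. So
$\xi\wedge d\xi=0$, and $\xi$ is proportional to $dx^1$ for some real function $x^1$.
The expression $X=(\xi\cdot\partial_p)^{s-1}q$ is linear in $p$. It is a real vector
field, with $\xi(X)=s!$. We complete $x^1$ to a chart by first integrals $y$ of $X$.

Since $s\geq2$, the sum of the roots $t_j$ is $-\theta(X)/(s-1)!$. Hence the mean
\[
\bar\theta=\frac1s\sum_j\theta_j=\theta-\frac{\theta(X)}{s!}\,\xi
\]
is a real closed form that vanishes on $X$. It has no component along $dx^1$, so it is
equal to $dS_2(y,c)$. The form $\theta-\bar\theta$ is closed and proportional to $dx^1$,
so it is equal to $dS_1(x^1,c)$. Finally, if $K_1$ is a metric, then $s=2$ and $K_1$
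differs from a multiple of $q$ by a polynomial in $p'$. So $X$ is proportional to the
gradient of $x^1$.
\end{proof}

\begin{thm}\label{main}
Let $D_1,\dots,D_m$ be pairwise commuting differential operators with smooth
coefficients on a manifold of dimension $m$. Suppose that their principal symbols are
real and algebraically independent on a dense set of fibres, and that $D_1$ is elliptic
of order at least two. Then, near each point of a dense open set,
\begin{enumerate}
\item[(a)] a variable separates, or
\item[(b)] the system is analytic.
\end{enumerate}
If the symbols have no common zero, then \textup{(b)} can be replaced by:
\begin{enumerate}
\item[(b$'$)] the system is analytic, and either it is rigid or a complex variable
separates.
\end{enumerate}
If moreover the system is of Laplace type, then \textup{(b)} can be replaced by:
\begin{enumerate}
\item[(b$''$)] the system is rigid, so that its germ belongs to the finite-dimensional
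variety of Theorem \ref{variety}.
\end{enumerate}
\end{thm}

\begin{proof}
Let $C$ be the closed set of points where there is a real axis. Its boundary is nowhere
dense. Outside $C$ we have (b), by Theorem \ref{analytic}. On a dense open subset of the
interior of $C$ we have (a), by Proposition \ref{separation}.

Suppose that there is no common zero. Let $C'$ be the closed subset of $M\setminus C$
formed by the points where there is a complex axis. Outside $C\cup C'$ the system is
rigid. For a system of Laplace type, $C'$ is empty by Lemma \ref{mirror}, which gives
(b$''$). In general, Lemma \ref{select} provides real analytic fields $\xi$ and $q$ near
each point of a dense open subset of the interior of $C'$. We extend them, and the
symbols, holomorphically. The proof of Proposition \ref{separation}, read in the
holomorphic category, then gives (b$'$).
\end{proof}

In terms of symbols, Theorem \ref{main} is a necessary condition for quantizability.
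Consider an integrable geodesic flow, with integrals as in the theorem, that nowhere
separates a variable. If some quantization makes its integrals commute, then the metric
is analytic on a dense open set. If the integrals have no common zero, it belongs there
to a family with finitely many parameters, which depends only on the dimension and on the
degrees.

When the number of symmetries is maximal, the alternative (a) is no longer needed.

\begin{thm}\label{super}
Let $D_1,\dots,D_r$ be a system of Laplace type in dimension $m\geq2$. Suppose that it
is maximally superintegrable, in the sense that the differentials of its symbols have
rank $2m-1$ on a dense subset of $T^*M$. Then it is analytic at each point of a dense open
set. If the symbols are real and have no common zero, it is rigid at these points.
\end{thm}

\begin{proof}
By Theorem \ref{analytic} and Lemma \ref{mirror}, it suffices to show that the points
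with a real axis contain no nonempty open set. Otherwise, Lemmas \ref{select} and
\ref{mirror} give a smooth fibrewise reflection $s_\xi$ of some $T^*U$ such that
$K\circ s_\xi=K$. Let $p$ be a nonzero covector at which $dK$ has rank $2m-1$. The rank
is the same at $s_\xi p$. At both points the kernel of $dK$ is spanned by the Hamiltonian
field of $K_1$, and $ds_\xi$ maps the first kernel onto the second. Projecting to $M$, we
find that $p$ and $s_\xi p$ are proportional. For $m\geq2$, this cannot hold on a dense
set of covectors.
\end{proof}

On a surface, a single symmetry suffices, and no hypothesis on its symbol is needed.

\begin{cor}
Let $(M,g)$ be a connected Riemannian surface, and let $L$ be an operator with principal
symbol $H=g^{ab}p_ap_b$. Suppose that $L$ commutes with a differential operator that is
not a polynomial in $L$. Then, near each point of a dense open set, either $L$ is
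analytic or $g$ is a Liouville metric $(X(x)+Y(y))(dx^2+dy^2)$.
\end{cor}

\begin{proof}
After subtracting a polynomial in $L$, we may assume that the symbol $K$ of the
symmetry is not a constant multiple of a power of $H$. Suppose that $H$ and $K$ are
algebraically dependent on all the fibres over a connected open set. Then
$K=\kappa(x)H^j$ there, and $\{H,K\}=0$ shows that $\kappa$ is constant. Now a
polynomial integral that vanishes over an open set vanishes along all the geodesics that
meet this set. It thus vanishes on an open cone in each nearby fibre, hence on that
fibre, and by connectedness everywhere. This would give $K=\kappa H^j$ on $M$. So $H$ and
$K$ are independent on a dense set of fibres.

Where $(H,K)$ has no real axis, $L$ is analytic by Theorem \ref{analytic}. In the interior
of the complement, we may replace $K$ locally by its real or its imaginary part, by Lemma
\ref{mirror}. Proposition \ref{separation} then gives coordinates in which
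$H=Ap_x^2+Bp_y^2$, and solutions $dS=P_1(x,c)\,dx+P_2(y,c)\,dy$. Choose $c$ such that
$P_1P_2\neq0$ near the point considered, and put $\alpha_j(x)=\partial_{c_j}(P_1^2)$ and
$\beta_j(y)=\partial_{c_j}(P_2^2)$. Then $\alpha_1\beta_2-\alpha_2\beta_1\neq0$.
Differentiating $AP_1^2+BP_2^2=c_1$, we get
\[
A\alpha_1+B\beta_1=1,\qquad A\alpha_2+B\beta_2=0 .
\]
So $\alpha_2\beta_2<0$ and
\[
g=\Bigl(\frac{\alpha_1}{\alpha_2}-\frac{\beta_1}{\beta_2}\Bigr)
\bigl(\alpha_2\,dx^2-\beta_2\,dy^2\bigr),
\]
which takes the Liouville form after a reparametrization of $x$ and of $y$.
\end{proof}

\end{document}
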